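\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\form}[1]{\langle #1\rangle}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{keylemma}[equation]{Key Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{facts}[equation]{Facts}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

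\begin{document}

\title{Minimal Models of Schubert Varieties\\ and Small Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{small resolutions, Schubert varieties, minimal models, quiver moduli, pattern avoidance}
\subjclass[2010]{14M15, 14E15, 16G20}

\begin{abstract}
For every permutation \(w\) avoiding \(45312\) we construct a resolution of the Schubert variety \(X_w\) which is small as soon as \(X_w\) has any small resolution.
Existence of a small resolution is then equivalent to an explicit polynomial identity.
The resolution is small on a pattern class properly containing the \(3412\)-avoiding permutations, and the largest pattern class with small resolutions is not defined by finitely many patterns.
In types \(A_6\) and \(D_4\) we find Schubert varieties which have small resolutions but none of Bott-Samelson type, answering a question of Larson.
\end{abstract}

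\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The fibers of a small resolution of a Schubert variety compute its Kazhdan-Lusztig polynomials.
In type A, Zelevinski\u\i\ \cite{Zel} constructed small resolutions for Schubert varieties in grassmannians, and Billey-Warrington \cite{BW} did so for \(321\)-hexagon-avoiding permutations.
Larson \cite[\S6]{Lar} glued Zelevinski\u\i's resolutions to treat all permutations avoiding \(3412\), \(52341\), and \(635241\).
These resolutions are all of \emph{Bott-Samelson type}, that is, they are multiplication maps
\begin{equation}\label{eq: mu}
\mu\,\colon G_{w_0}\times^{R_1}\cdots\times^{R_m}G_{w_m}/B\to X_w,
\end{equation}
where \(G_v=\overline{B\dot vB}\) and the \(R_i\) are standard parabolic subgroups.
The introduction of \cite{Lar} suggests that a Schubert variety with a small resolution always has one of this type.

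We ask how far a pattern avoidance theorem such as Larson's can be extended.
The variety \(X_{45312}\) is singular and factorial, so it has no small resolution \cite[\S6]{Lar}.
Hence any such theorem concerns only permutations avoiding \(45312\), and our main result applies to all of those.
For every \(w\) avoiding \(45312\) we construct in Theorem~\ref{thm: minimal} a resolution
\[
\pi\,\colon Y_w\to X_w
\]
whose canonical class is relatively nef.
Theorem~\ref{thm: main} says that \emph{\(X_w\) has a small resolution if and only if \(\pi\) is small}, and that this happens if and only if
\begin{equation}\label{eq: criterion}
y_0(q)=\sum_{u\le w}q^{\ell(u)}P_{u,w}(q).
\end{equation}
Here \(P_{u,w}\) is the Kazhdan-Lusztig polynomial, and \(y_0\) is given by an elementary recursion.

Our key Lemma~\ref{lem: key} controls fiber dimensions of \(\pi\) by a sum of squares.
It gives in Theorem~\ref{thm: thin} a pattern class, read off from Fulton's essential set, on which \(\pi\) is always small.
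This class contains every \(3412\)-avoiding permutation, and also permutations with arbitrarily many occurrences of \(3412\).
Theorem~\ref{thm: patterns} describes the largest pattern class with small resolutions, and shows that \emph{no finite list of patterns defines it}.

It is necessary to go beyond \eqref{eq: mu}.
By Theorem~\ref{thm: counterexample}, \emph{the variety \(X_{7324651}\) has a small resolution but none of Bott-Samelson type}, and the same happens in type \(D_4\).
Together with the classification in \cite[\S6]{Lar}, this shows that Larson's suggestion holds for a simple simply laced group exactly in types \(A_1,\ldots,A_5\).
Obstructions to the related factorizations of Kazhdan-Lusztig basis elements are studied in \cite{PSSW}.

Totaro \cite[\S8]{Tot} showed that small resolutions are relative minimal models, and Perrin \cite{Per} and Schmidt \cite{Sch} used this to classify them for minuscule and cominuscule Schubert varieties.
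For \(w\) avoiding \(3412\), the singularities of \(X_w\) occur in grassmannians \cite{AIJK,Sin}, and existence of a small resolution can also be deduced from \cite{Sin} and \cite{Zel} (see also \cite{Jeo}).
We do not claim that case as new, and our use of \(\bC^n\oplus\bC^n\) comes from those papers.
The variety \(Y_w\) is modeled on graded quiver varieties \cite{Nak,CFR}, with the stability condition replaced by a deformation of the canonical class.
Deformed stability conditions were used to produce small resolutions by Reineke \cite{Rei2}.

We do not obtain a classification for all of \(S_n\).
Theorem~\ref{thm: main} covers the admissible permutations of Definition~\ref{def: admissible}, which include some, but not all, permutations containing \(45312\).

\numberwithin{equation}{section}

\section{Minimal Resolutions}

We show that one resolution with relatively nef canonical class decides whether a Schubert variety has a small resolution.
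In this section \(G\) is any complex connected reductive group, with Borel subgroup \(B\) and maximal torus \(T\subseteq B\), and \(X_w=G_w/B\).

A \emph{resolution} is a proper birational morphism \(\pi\,\colon Y\to X\) with \(Y\) smooth.
It is \emph{small} if, for each \(k>0\), the locus where the fibers have dimension at least \(k\) has codimension greater than \(2k\).
It is \emph{semismall} if this codimension is at least \(2k\).

\begin{definition}
A resolution \(\pi\,\colon Y\to X\) is \emph{minimal} if it is projective and \(K_Y\cdot\gamma\ge0\) for every curve \(\gamma\) contracted by \(\pi\).
A point of \(Y\) is \emph{rigid} if it lies on no contracted curve with \(K_Y\cdot\gamma=0\).
\end{definition}

Let \(h_Z(q)\) be the Hodge-Deligne polynomial of a variety \(Z\), with both variables set to \(-q^{1/2}\).
It is positive for large \(q\) when \(Z\neq\emptyset\), and equals \(\sum_k\dim H^k(Z)q^{k/2}\) when \(Z\) is smooth and complete.
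The Poincar\'e polynomial of the intersection cohomology of \(X_w\) is \(ih_w(q)=\sum_{u\le w}q^{\ell(u)}P_{u,w}(q)\), by \cite{KL}.
The next proof follows Wang's comparison of minimal models \cite{Wan}.

\begin{proposition}\label{prop: minimal}
Let \(\pi\,\colon Y\to X_w\) be a \(B\)-equivariant minimal resolution.
The following are equivalent.
\begin{enumerate}[(a)]
\item \(X_w\) has a small resolution.
\item \(\pi\) is small.
\item \(h_Y=ih_w\).
\end{enumerate}
Moreover, for any small resolution \(Y'\to X_w\), the birational map \(Y\dashrightarrow Y'\) is an open embedding on a neighborhood of the set of rigid points.
\end{proposition}

\begin{proof}
By equivariance and the decomposition theorem \cite{BBD}, \(R\pi_*\bQ\) is the sum of the intersection complex of \(X_w\) and of shifted intersection complexes of smaller Schubert varieties.
So \(h_Y-ih_w\) has nonnegative coefficients, and vanishes exactly when there are no further summands.
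A small resolution has no further summands \cite[\S6.2]{GM}.
Conversely, if there are none, then the support condition for the intersection complex, applied to the top cohomology of the fibers, shows that \(\pi\) is small.
Thus (b) and (c) are equivalent, and they imply (a).

Let \(Y'\to X_w\) be small.
Choose a common resolution \(f\,\colon Z\to Y\), \(f'\,\colon Z\to Y'\), such that \(K_{Z/Y}=\sum k_iD_i\) and \(K_{Z/Y'}=\sum k_i'D_i\), where \(\bigcup D_i\) has simple normal crossings.
The divisor \(K_{Z/Y'}-K_{Z/Y}\sim f^*K_Y-f'^*K_{Y'}\) is \(f'\)-nef, and its negative has effective image in \(Y'\).
The negativity lemma \cite[Lemma 3.39]{KM} gives \(k_i\ge k_i'\) for all \(i\).
The change of variables formula \cite[\S3]{Bat} reads
\[
h_Y(q)=\sum_Jh_{D_J^\circ}(q)\prod_{i\in J}\frac{q-1}{q^{k_i+1}-1},
\qquad D_J^\circ=\bigcap_{i\in J}D_i\smallsetminus\bigcup_{i\notin J}D_i,
\]
and likewise for \(Y'\).
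Hence \(h_Y(q)\le h_{Y'}(q)=ih_w(q)\) for large \(q\), with equality only if \(k_i=k_i'\) for all \(i\).
The first paragraph gives the opposite inequality.
This proves (c), and also that \(K_{Z/Y}=K_{Z/Y'}\).

Let \(y\) be rigid and take \(y'\in f'(f^{-1}(y))\).
The set \(f(f'^{-1}(y'))\) is connected, projective, and contracted by \(\pi\), and \(K_Y\) has degree zero on its curves.
So it equals \(\set y\).
By Zariski's Main Theorem, \(Y'\dashrightarrow Y\) is regular near \(y'\).
It is \'etale there because \(K_{Z/Y}=K_{Z/Y'}\).
Thus \(Y\dashrightarrow Y'\) is regular and \'etale near every rigid point, and a birational \'etale morphism is an open embedding.
\end{proof}

\section{The Lattice $L(w)$}

We attach a distributive lattice to a permutation and express avoidance of \(45312\) in terms of it.
Then we collect what we need about representations of this lattice.

Until \S\ref{sec: counterexamples}, let \(G=GL(n,\bC)\), and let \(B\) be the stabilizer of the standard flag \(E\).
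The grid \(\set{0,\ldots,n}^2\) is a distributive lattice for the product order, with extremes \(\hat0=(0,0)\) and \(\hat1=(n,n)\).
For \(x=(j,i)\) and a flag \(V\), write \(V_x=V_j\) and \(E_x=E_i\).
Given \(w\in S_n\), set
\[
r_x=\#\set{k\le j\mid w(k)\le i},\qquad c_x=n-i-j+r_x.
\]
On the open cell of \(X_w\) these are \(\dim(V_x\cap E_x)\) and \(\codim(V_x+E_x)\).
Call \(x\) an \emph{inclusion} if \(r_x=\min(i,j)\).
The \emph{essential set} of \(w\) is
\[
\Ess(w)=\set{(j,i)\mid w(j)\le i<w(j+1),\ w^{-1}(i)\le j<w^{-1}(i+1)},
\]
where \(1\le i,j<n\).
Let \(L=L(w)\) be the sublattice generated by \(\Ess(w)\), \(\hat0\), and \(\hat1\).

\begin{facts}\label{facts: essential}
Let \(w\in S_n\).
\begin{enumerate}[(a)]
\item A flag \(V\) lies in \(X_w\) if and only if \(\dim(V_x\cap E_x)\ge r_x\) for all \(x\in\Ess(w)\).
\item \(\Ess(w)\) meets every rectangle \([k,k')\times[w(k),w(k'))\) with \(k<k'\) and \(w(k)<w(k')\). A sublattice meeting all these rectangles contains \(\Ess(w)\).
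\item If \(w\) avoids \(3412\), then \(\Ess(w)\) is a chain.
\item \(w\) avoids \(45312\) if and only if \(r_{x\wedge y}+r_{x\vee y}=r_x+r_y\) for all \(x,y\in L\).
\end{enumerate}
\end{facts}

\begin{proof}
(a) This is \cite[Lemma 3.10]{Ful} in our indexing.

(b) Exchanging \(w(k)\) and \(w(k')\) gives a permutation greater than \(w\) and changes \(r\) only on the rectangle, so the first claim follows from (a).
Let \((j,i)\) be essential.
Choose \(x_1,\ldots,x_4\) in the rectangles of the pairs
\[
(j,j+1),\quad(j,w^{-1}(i+1)),\quad(w^{-1}(i),w^{-1}(i+1)),\quad(w^{-1}(i),j+1).
\]
Then \((j,i)=(x_1\wedge x_2)\vee(x_3\wedge x_4)\).

(c) If \((j,i)\) and \((j',i')\) are essential with \(j<j'\) and \(i>i'\), then the entries \(i\), \(w(j+1)\), \(w(j')\), \(i'+1\) form the pattern \(3412\).

(d) Let \(A_k=\set{(j,i)\mid j<k,\ i\ge w(k)}\) and \(A_k'=\set{(j,i)\mid j\ge k,\ i<w(k)}\).
The number \(r_{x\wedge y}+r_{x\vee y}-r_x-r_y\) counts the \(k\) for which \(\set{x,y}\) meets both \(A_k\) and \(A'_k\).
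The complements of \(A_k\) and of \(A_k'\) are sublattices containing \(\hat0\) and \(\hat1\).
So the equality fails on \(L\) exactly when \(\Ess(w)\) meets both \(A_k\) and \(A_k'\) for some \(k\).
In that case \(w(k)\) and the four entries in (c) form \(45312\).
Conversely, if \(w(k)\) is the middle entry of a pattern \(45312\), apply (b) to its first two entries and to its last two.
\end{proof}

An element of \(L\) has at most two upper covers, since three pairwise incomparable points of the grid do not have equal pairwise meets.
Likewise it has at most two lower covers.
A \emph{square} consists of two distinct elements \(p,p'\) covering an element \(z\), together with \(z\) and \(t=p\vee p'\).
We reserve these four letters for squares, and call \(z\) the \emph{bottom}, \(t\) the \emph{top}, and \(p,p'\) the \emph{sides}.
A square is determined by its top, and also by its bottom.

A \emph{representation} \(N\) is a functor from \(L\) to finite dimensional vector spaces.
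Since \(L\) is distributive, it amounts to linear maps \(N_x\to N_y\), one for each cover \(x\lessdot y\), which commute on every square.
Call \(N\) \emph{full} if \(N_p\oplus N_{p'}\to N_t\) is surjective for every square, and \emph{cofull} if \(N_z\to N_p\oplus N_{p'}\) is injective for every square.
For \(f,g\in\bZ^L\) define
\[
\form{f,g}=\sum_xf_xg_x-\sum_{x\lessdot y}f_xg_y+\sum_{\text{squares}}f_zg_t.
\]
In this form, and in linear forms on \(\bZ^L\), a representation stands for its dimension vector.
Let \(\epsilon_x\) be the standard basis of \(\bZ^L\).

Let \(J^y\) be the representation equal to \(\bC\) at all \(x\le y\), with identity maps, and zero elsewhere.
For representations \(N,N'\) let \(C^0(N,N')=\bigoplus_x\Hom(N_x,N_x')\).
Let \(Z^1(N,N')\subseteq\bigoplus_{x\lessdot y}\Hom(N_x,N_y')\) be the space of off-diagonal blocks which make the spaces \(N'_x\oplus N_x\) into a representation with subrepresentation \(N'\) and quotient \(N\).

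\begin{facts}\label{facts: reps}
The following hold, (a) and (b) over any field.
\begin{enumerate}[(a)]
\item If \(J\) is a direct sum of representations \(J^y\), then \(\Hom(-,J)\) is exact and \(\dim\Hom(N,J)=\form{N,J}\). Also \(\form{\mathbf1,f}=f_{\hat0}\) for the constant vector \(\mathbf1\).
\item If \(N'\) is full or \(N\) is cofull, then
\[
\form{N,N'}=\dim C^0(N,N')-\dim Z^1(N,N')\le\dim\Hom(N,N').
\]
\item The variety of full representations on the spaces \(N_x=\bC^{f_x}\) is empty, or smooth and irreducible of dimension \(\sum f_x^2-\form{f,f}\). The equivariant class of its tangent bundle is
\[
\sum_{x\lessdot y}\Hom(N_x,N_y)-\sum_{\text{\rm squares}}\Hom(N_z,N_t).
\]
\end{enumerate}
\end{facts}

\begin{proof}
(a) We have \(\Hom(N,J^y)=N_y^*\).
Each \(x<y\) has either one upper cover in \([x,y]\), or two upper covers and their join.
So \(\form{f,J^y}=f_y\).
The last claim is dual.

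(b) The space \(Z^1\) is the kernel of a linear map to \(\bigoplus_{\text{squares}}\Hom(N_z,N_t')\), and the equality says that this map is onto.
If \(N'\) is full, solve for the two blocks leaving \(z\), by descending induction on \(z\).
If \(N\) is cofull, solve for the two blocks entering \(t\), by ascending induction on \(t\).
The inequality holds since \(\Hom(N,N')\) is the kernel of the coboundary map \(C^0\to Z^1\).

(c) Choose the maps leaving \(x\) by descending induction on \(x\).
If \(x\) has one upper cover, the choice is free.
If \(x=z\) is the bottom of a square, restrict to the open set where \(N_p\oplus N_{p'}\to N_t\) is onto, and choose a map from \(N_z\) to the kernel.
Each step is a vector bundle over an open subset of the previous one.
\end{proof}

\section{The Resolution $Y_w$}

The conditions defining \(X_w\) bound the ranks of certain linear maps.
We resolve \(X_w\) by factoring these maps through a representation of \(L\), subject to a stability condition given by the canonical class.

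For a flag \(V\), let \(I(V)\) be the representation \(x\mapsto\bC^n/V_x\oplus\bC^n/E_x\).
Let \(M(V)\subseteq I(V)\) be the image of the diagonal \(\bC^n\).
Thus
\[
M(V)_x\cong\bC^n/(V_x\cap E_x),\qquad I(V)_x/M(V)_x\cong\bC^n/(V_x+E_x).
\]
A basis adapted to both flags shows that \(I(V)\) and \(I(V)/M(V)\) are direct sums of representations \(J^y\).
Also \(I(V)\) is cofull, because each coordinate of \(z\) is shared by \(p\) or by \(p'\).

Put \(\bn_x=n-r_x\), so that \(\dim I(V)=\bn+c\).
Let \(\Lambda\) be the set of \(d\in\bN^L\) with \(d_{\hat0}=d_{\hat1}=0\).
For \(d\in\Lambda\) define
\begin{equation}\label{eq: theta}
a(d)=\form{r,d}=-\form{\bn,d},\qquad b(d)=\form{d,c},\qquad\theta(d)=b(d)-a(d),
\end{equation}
and write \(\theta_x=\theta(\epsilon_x)\) for \(x\neq\hat0,\hat1\).

\begin{definition}\label{def: admissible}
The permutation \(w\) is \emph{admissible} if \(\theta_t\ge0\) for the top \(t\) of every square of \(L(w)\).
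\end{definition}

Every \(w\) avoiding \(45312\) is admissible.
Indeed \(a(\epsilon_t)=0\) by Facts~\ref{facts: essential} (d), and \(b(\epsilon_t)\ge0\) by Facts~\ref{facts: reps} (a).
The converse fails for \(463152\), which has one square, with \(a(\epsilon_t)=b(\epsilon_t)=1\).

\begin{definition}
A \emph{triple} \((V,N,\beta)\) consists of a flag \(V\), a representation \(N\) with \(N_{\hat0}=\bC^n\) and \(N_{\hat1}=0\), and a morphism \(\beta\,\colon N\to I(V)\) such that \(\beta_{\hat0}\) is the diagonal map.
It is \emph{stable} if
\begin{enumerate}[(S1)]
\item \(\theta(S)\ge0\) for every subrepresentation \(S\subseteq\ker\beta\), and
\item \(\theta(Q)<0\) for every nonzero quotient \(Q\) of \(N\) with \(Q_{\hat0}=0\).
\end{enumerate}
\end{definition}

For \(d\in\Lambda\) with \(d\le\bn\), let \(\mathcal R_d\) be the variety of triples with \(N_x=\bC^{\bn_x-d_x}\).
It is affine over \(G/B\), and \(H_d=\prod_{x\neq\hat0}GL(N_x)\) acts on it.
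The variety \(X_w\) is the disjoint union of the strata
\[
O_d=\set{V\mid\dim M(V)=\bn-d},
\]
and \(O_0\) is open and dense.

\begin{lemma}\label{lem: smooth}
The locus \(\mathcal R_d'\subseteq\mathcal R_d\) where \(N\) is full is empty, or smooth and irreducible.
Locally over \(G/B\), the canonical bundle of \(\mathcal R_0'\) is \(H_0\)-equivariantly isomorphic to \(\bigotimes_{x\neq\hat0,\hat1}(\det N_x)^{\theta_x}\).
If \(O_d\neq\emptyset\), then
\begin{equation}\label{eq: codim}
\codim_{X_w}O_d=a(d)+b(d)+\form{d,d}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(\widetilde{\mathcal R}\) be the variety of pairs \((N,\beta)\), where \(N\) is full of dimension \(\bn-d\), and \(\beta\,\colon N\to I(E)\) is a morphism such that both components of \(\beta_{\hat0}\) are invertible.
It is open in a vector bundle, with fiber \(\Hom(N,I(E))\), over the variety of Facts~\ref{facts: reps} (c).

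Take a triple in \(\mathcal R'_d\), an element \(g\in G\) with \(V=gE\), and any \(g'\in G\).
Identify \(I(V)\) with \(I(E)\) by \(g^{-1}\oplus1\), and compose all maps leaving \(N_{\hat0}\) with \(g'\).
This gives a point of \(\widetilde{\mathcal R}\) with \(\beta_{\hat0}=(g^{-1}g',g')\), and the construction is invertible.
So \(\widetilde{\mathcal R}\cong\mathcal R_d'\times B\times G\), locally over \(G/B\) and \(H_d\)-equivariantly.
This proves the first claim, and gives
\[
\dim\mathcal R_d'-\dim H_d=\form{\bn-d,c+d}-\dim B.
\]
The triples for which \(\beta\) is an isomorphism onto \(M(V)\) form an open subset of \(\mathcal R_d'\).
It maps onto \(O_d\), and the fibers are free \(H_d\)-orbits.
So the displayed number is \(\dim O_d\), and \eqref{eq: codim} follows.

Finally take \(d=0\) and compute the inverse determinant of the tangent class.
The exponent of \(\det N_x\) coming from Facts~\ref{facts: reps} (c) is \(\form{\bn,\epsilon_x}-\form{\epsilon_x,\bn}\).
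The space \(\Hom(N,I(E))\) contains \(N_x^*\) with multiplicity \(\form{\epsilon_x,\bn+c}\).
The sum of these numbers is \(\theta_x\).
\end{proof}

\begin{theorem}\label{thm: minimal}
Let \(w\) be admissible.
The stable triples in \(\mathcal R_0\) have a geometric quotient \(Y_w\) by a free action of \(H_0\), and \((V,N,\beta)\mapsto V\) defines a \(B\)-equivariant minimal resolution \(\pi\,\colon Y_w\to X_w\).
A stable triple gives a rigid point if \(\theta(S)>0\) for all nonzero \(S\subseteq\ker\beta\).
\end{theorem}

\begin{proof}
We use geometric invariant theory over affine open subsets of \(G/B\).
An integral linear form \(\eta\) on \(\Lambda\) gives the character \(\prod\det^{\eta_x}\) of \(H_0\).
A one-parameter subgroup filters \(N\) by the spaces \(N^{\ge k}\) of weight at least \(k\), with \(N_{\hat0}\) in weight zero.
It has a limit at a triple exactly when all \(N^{\ge k}\) are subrepresentations and \(N^{\ge1}\subseteq\ker\beta\).
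Its pairing with the character is
\[
\sum_{k\ge1}\eta(N^{\ge k})-\sum_{k\le0}\eta(N/N^{\ge k}).
\]
By \cite[\S2]{Kin}, the triple is \(\eta\)-semistable (respectively \(\eta\)-stable) if and only if this number is nonnegative (respectively positive) for every nontrivial one-parameter subgroup having a limit.

Take \(\eta(d)=\kappa\theta(d)+\sum d_x\), with \(\kappa>\sum\bn_x\).
Then \(\eta\)-semistability and \(\eta\)-stability are both equivalent to (S1) and (S2).
So the geometric quotient exists, and it is projective over the affine quotient of \(\mathcal R_0\).
Since \(L\) has no oriented cycles, the invariants are generated over \(G/B\) by entries of the composites \(N_{\hat0}\to N_x\to I(V)_x\) \cite{LP}.
These depend only on \(V\).
Hence \(Y_w\) is projective over \(G/B\).
The stabilizer of a stable triple is finite and is open in an affine space, so it is trivial.
By Luna's slice theorem the quotient map is a principal bundle.

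If \(N_p\oplus N_{p'}\to N_t\) is not onto, then \(N\) has a quotient of dimension \(\epsilon_t\).
As \(\theta_t\ge0\), this violates (S2).
So the stable triples lie in \(\mathcal R'_0\), and \(Y_w\) is smooth and irreducible by Lemma~\ref{lem: smooth}.

The image of \(\beta\) contains \(M(V)\), so \(V\in X_w\) by Facts~\ref{facts: essential} (a).
If \(V\in O_0\), then \(\beta\) must be an isomorphism onto \(M(V)\), and this triple is stable.
Thus \(\pi\) is bijective over \(O_0\), hence birational onto \(X_w\).
The group \(B\) acts on triples by transport of structure.

Let \(\mathcal L_\eta\) be the line bundle on \(Y_w\) given by \(\bigotimes(\det N_x)^{\eta_x}\).
It is \(\pi\)-ample for all large \(\kappa\), so \(\mathcal L_\theta\) is \(\pi\)-nef.
By Lemma~\ref{lem: smooth}, \(\mathcal L_\theta\) is the canonical bundle locally over \(X_w\).
So \(\pi\) is minimal.

Every stable triple is \(\theta\)-semistable.
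The resulting map from \(Y_w\) to the quotient for \(\theta\) pulls back a relatively ample bundle to a power of \(\mathcal L_\theta\).
So it contracts every curve of canonical degree zero in a fiber of \(\pi\).
A triple as in the last claim is \(\theta\)-stable, hence is alone in its fiber under this map.
\end{proof}

\begin{example}
Suppose \(\Ess(w)=\set x\), so \(\theta_x=c_x-r_x\).
If \(\theta_x\ge0\), a point of \(Y_w\) is a flag \(V\) with a subspace of \(V_x\cap E_x\) of dimension \(r_x\).
If \(\theta_x<0\), it is a flag \(V\) with a subspace of codimension \(c_x\) containing \(V_x+E_x\).
These are the two resolutions of Zelevinski\u\i, and the sign of \(\theta_x\) selects a small one.
\end{example}

\section{Small Resolutions}

We compute the Poincar\'e polynomial of \(Y_w\), which gives the criterion \eqref{eq: criterion}.
Then we estimate the fibers of \(\pi\) directly when the squares of \(L\) share no edges.
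Throughout this section \(w\) is admissible.

The computation is a Harder-Narasimhan recursion, as in \cite{Rei1}.
We work over \(\bF_q\), and count each isomorphism class with weight \(1/\#\Aut\).
The recursion has two inputs.

First, for \(d\in\Lambda\) let \(\alpha_d\) count all representations of dimension \(d\).
Let \(L_1,L_2,\ldots\) be the \emph{rows} of \(L\), that is, the nonempty level sets of the second coordinate, in increasing order.
For \(x\in L_k\) put \(x^+=x\vee\min L_{k+1}\).
An element of a higher row lies above \(x\) exactly when it lies above \(x^+\).
So a representation of \(L\) is a sequence of representations \(A_k\) of the chains \(L_k\), with morphisms from \(A_k\) to the pull-back \(A_{k+1}^+\) of \(A_{k+1}\) along \(x\mapsto x^+\).
Therefore
\begin{equation}\label{eq: alpha}
\alpha_d=\sum_{(A_k)}\frac{\prod_k\#\Hom(A_k,A_{k+1}^+)}{\prod_k\#\Aut(A_k)}.
\end{equation}
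Here \(A_k\) runs over the isomorphism classes of dimension \(d|_{L_k}\).
These are indexed by multisets of intervals in \(L_k\), and each term is a rational function of \(q\).

Second, let \(N^+\subseteq N\) be the subrepresentation generated by \(N_{\hat0}\), and let \(y_d^+\) count the triples of dimension \(\bn-d\) with \(N=N^+\).
Such a triple is a flag \(V\) with an increasing family of subspaces
\begin{equation}\label{eq: subspaces}
U_x\subseteq V_x\cap E_x,\qquad\dim U_x=\rho_x:=r_x+d_x,
\end{equation}
where \(N_x=\bC^n/U_x\).
Resolutions by such configurations appear in \cite{Cor,Iez}.
For \(x=(j,i)\), let \(\rho_x^+\) be the value of \(\rho\) at the next element of its row, or \(i\) if there is none.
Let \(\rho_x^-\) be the largest \(\rho_y\) with \(y\le x\) in a lower row, or \(0\) if there is none.
Let \(\rho^{(j)}\) be the largest \(\rho_y\) with the first coordinate of \(y\) less than \(j\).
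Choose the \(U_x\subseteq E_x\) one row at a time, from the lowest row up and in decreasing order within a row, and then choose \(V_{n-1},\ldots,V_1\).
Each choice is a grassmannian, so
\begin{equation}\label{eq: yplus}
y_d^+=\prod_{x\in L}\binom{\rho_x^+-\rho_x^-}{\rho_x-\rho_x^-}_q\ \prod_{j=1}^n\binom{j-\rho^{(j)}}{1}_q.
\end{equation}
The Gaussian binomial \(\binom kl_q\) is zero unless \(0\le l\le k\).

\begin{definition}\label{def: recursion}
Set \(\tau_0=\varphi_0=1\).
For \(0\neq d\in\Lambda\), set \(\tau_d=0\) if \(\theta(d)\ge0\), set \(\varphi_d=0\) if \(\theta(d)<0\), and determine the other one by
\begin{equation}\label{eq: torsion}
\alpha_d=\sum_{e+s=d}q^{-\form{s,e}}\tau_e\varphi_s.
\end{equation}
Then determine \(y_d\), by descending induction on \(d\le\bn\), from
\begin{equation}\label{eq: recursion}
\sum_{e}q^{\form{r+d+e,\,e}}\tau_e\,y_{d+e}=\sum_eq^{\form{e,\,c+d+e}}\tau_e\,y^+_{d+e},
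\end{equation}
where both sums run over \(e\in\Lambda\) with \(d+e\le\bn\).
\end{definition}

\begin{theorem}\label{thm: main}
Let \(w\) avoid \(45312\), or more generally let \(w\) be admissible.
The following are equivalent.
\begin{enumerate}[(i)]
\item \(X_w\) has a small resolution.
\item \(\pi\,\colon Y_w\to X_w\) is small.
\item \(y_0(q)=\sum_{u\le w}q^{\ell(u)}P_{u,w}(q)\).
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: minimal} and Theorem~\ref{thm: minimal}, it remains to prove \(h_{Y_w}=y_0\).
Among representations with dimension in \(\Lambda\), let \(\mathcal T\) consist of those whose nonzero quotients all have \(\theta<0\).
Let \(\mathcal F\) consist of those whose subrepresentations all have \(\theta\ge0\).
The class \(\mathcal T\) is closed under quotients and extensions, and its members are full because \(w\) is admissible.
Each representation has a unique subrepresentation in \(\mathcal T\) with quotient in \(\mathcal F\), namely the smallest one on which \(\theta\) is minimal.
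By uniqueness it is compatible with extension of the finite field.

The weighted number of extensions with quotient \(A\) and subrepresentation \(A'\) is the product of their weights and \(\#Z^1(A,A')/\#C^0(A,A')\).
If \(A'\) is full, this factor is \(q^{-\form{A,A'}}\) by Facts~\ref{facts: reps} (b).
So \eqref{eq: torsion} shows that \(\tau_d\) and \(\varphi_d\) count the members of \(\mathcal T\) and \(\mathcal F\) of dimension \(d\).

We count the triples of dimension \(\bn-d\) satisfying (S2) in two ways.
Condition (S2) says that \(N/N^+\in\mathcal T\).
Let \(e=\dim N/N^+\).
Since \(N^+\) is full, the extensions contribute \(q^{-\form{e,\bn-d-e}}\).
There are \(q^{\form{e,\bn+c}}\) ways to extend \(\beta\) from \(N^+\) to \(N\), by Facts~\ref{facts: reps} (a).
This gives the right side of \eqref{eq: recursion}.

Alternatively, let \(A\in\mathcal T\) be the subrepresentation of \(\ker\beta\) with quotient in \(\mathcal F\), and let \(e=\dim A\).
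Then \(N/A\) satisfies (S1), and it satisfies (S2) if and only if \(N\) does.
The extensions contribute \(q^{-\form{\bn-d-e,e}}=q^{\form{r+d+e,e}}\).
This gives the left side of \eqref{eq: recursion}, with \(y_{d+e}\) replaced by the count of stable triples of dimension \(\bn-d-e\).
By induction the two agree.

So the stable locus in \(\mathcal R_0\), which is defined over \(\bZ\), has \(y_0(q)\#H_0(\bF_q)\) points over \(\bF_q\).
This rational function is an integer at every prime power, hence is a polynomial.
By Katz's theorem \cite{Kat}, a polynomial point count equals the Hodge-Deligne polynomial, with \(q\) the product of the two variables.
Principal \(H_0\)-bundles are Zariski locally trivial, so \(h_{Y_w}=y_0\).
\end{proof}

\begin{example}
Let \(w=\text{( 5 3 2 4 1 )}\), so \(\Ess(w)=\set{(3,3)}\), \(\Lambda=\bN\), and \(\theta(d)=-d\).
Write \([k]=\binom k1_q\).
Then \(y_1=y_1^+=[2]^2[3]\), \(y_0^+=[3]^2y_1\), and \(\tau_1=1/(q-1)\).
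Hence \(y_0=([3]^2-q^2)y_1=[2]^3[3][4]\).
\end{example}

\begin{definition}
The permutation \(w\) is \emph{thin} if each element of \(\Ess(w)\) is incomparable with at most one other.
An incomparable pair in \(\Ess(w)\) is \emph{free} if neither of its elements is an inclusion.
\end{definition}

Let \(w\) be thin, and let \(p,p'\in\Ess(w)\) be incomparable.
Any other essential element lies below \(p\wedge p'\) or above \(p\vee p'\).
So \(L\) is a stack of squares and single edges, each meeting the next in one element, and the pairs of sides are the incomparable pairs of \(\Ess(w)\).
Call the single edges \emph{links}, and call the elements which are not sides \emph{nodes}.
Put
\[
\sigma_t(d)=\form{d,\epsilon_t}=d_z+d_t-d_p-d_{p'}.
\]
Expanding both sides gives, for \(d\in\Lambda\),
\begin{equation}\label{eq: squares}
2\form{d,d}=\sum_{\text{links }x\lessdot y}(d_x-d_y)^2+\sum_{\text{squares}}\left((d_p-d_{p'})^2+\sigma_t(d)^2\right).
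\end{equation}

To a point of \(\pi^{-1}(V)\), with \(V\in O_d\), attach \(S=\ker\beta\) and \(Q=\beta(N)/M(V)\).
Let \(s=\dim S\) and \(e=\dim Q\), so \(s+e=d\).
Let \(l_t\) be the dimension of the cokernel of \(S_p\oplus S_{p'}\to S_t\).

\begin{keylemma}\label{lem: key}
Let \(w\) be thin and admissible, and let \(V\in O_d\).
If the subset \(F\subseteq\pi^{-1}(V)\) with given \(s\), \(e\), and \((l_t)\) is nonempty, then
\begin{multline}\label{eq: key}
\codim O_d-2\dim F\ \ge\ \theta(s)-\theta(e)+\frac12\sum_{\text{\rm links}}(d_x-d_y)^2\\
+\frac12\sum_{\text{\rm squares}}\left((d_p-d_{p'})^2+(\sigma_t(d)-2l_t)^2\right).
\end{multline}
\end{keylemma}

\begin{proof}
We first choose \(Q\subseteq I(V)/M(V)\).
It is full, being a quotient of \(N\).
The group \(\prod GL(e_x)\) acts freely on pairs consisting of a full representation and an embedding into \(I(V)/M(V)\).
By Facts~\ref{facts: reps} (a) and (c), the possible \(Q\) form a set of dimension at most
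\[
\form{e,c+d}-\form{e,e}=b(e)+\form{e,s}.
\]

Fix \(Q\), and hence \(N'=\beta(N)\).
We next choose a representation \(S\) on the spaces \(\bC^{s_x}\).
The maps \(S_p\oplus S_{p'}\to S_t\) with cokernel of dimension \(l_t\) have codimension \(l_t(l_t+s_p+s_{p'}-s_t)\), and their kernels have dimension \(l_t+s_p+s_{p'}-s_t\).
The maps leaving \(z\) amount to a map from \(S_z\) to this kernel.
The squares share no edges, so the possible \(S\) form a set of dimension
\[
\sum s_x^2-\form{s,s}+\sum_{\text{squares}}l_t(\sigma_t(s)-l_t).
\]
The triple is then given by an element of \(Z^1(N',S)\).
Since \(N'\subseteq I(V)\) is cofull, Facts~\ref{facts: reps} (b) gives
\[
\dim Z^1(N',S)=\dim C^0(N',S)+a(s)+\form{s,s}.
\]
The subgroup \(\prod GL(s_x)\ltimes C^0(N',S)\) of \(H_0\) preserves this family of triples and acts freely on its stable members.
Therefore
\[
\dim F\le a(s)+b(e)+\form{e,s}+\sum_{\text{squares}}l_t(\sigma_t(s)-l_t).
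\]

It remains to bound \(\form{e,s}\).
Let \(S'\subseteq S\) be obtained by replacing each \(S_t\) with the image of \(S_p\oplus S_{p'}\).
No side is a top, so \(S'\) is a full subrepresentation.
The image of a nonzero map \(Q\to S'\) would have \(\theta\ge0\) by (S1) and \(\theta<0\) by (S2).
So \(\Hom(Q,S')=0\), and \(\form{Q,S'}\le0\) by Facts~\ref{facts: reps} (b).
As \(s=\dim S'+\sum l_t\epsilon_t\), we get \(\form{e,s}\le\sum l_t\sigma_t(e)\).
Hence
\[
\dim F\le a(s)+b(e)+\sum_{\text{squares}}l_t(\sigma_t(d)-l_t).
\]
Now \eqref{eq: codim} and \eqref{eq: squares} give \eqref{eq: key}.
\end{proof}

\begin{theorem}\label{thm: thin}
Let \(w\) be thin, and let \(w\) avoid \(45312\) or more generally be admissible.
Then \(\pi\,\colon Y_w\to X_w\) is semismall.
If \(w\) has at most one free pair, then \(\pi\) is small.
In particular, \(\pi\) is small whenever \(w\) avoids \(3412\).
\end{theorem}

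\begin{proof}
Stability gives \(\theta(s)\ge0\ge\theta(e)\).
So the right side of \eqref{eq: key} is nonnegative, and \(\pi\) is semismall.
Suppose that it vanishes for some \(d\neq0\).
Then \(e=0\) by (S2), so \(s=d\).
Moreover \(d\) is constant along each link, and every square has \(d_p=d_{p'}\) and \(\sigma_t(d)=2l_t\).
Since \(\sigma_t(d)\ge0\), the vector \(d\) is nonzero at some node.

The lowest such node is the top of a square with \(d_z=0\).
For this square \(d_p>0\), since otherwise \(l_t=d_t=\sigma_t(d)=2l_t\), which forces \(d_t=0\).
The highest such node is the bottom of another square, with \(d_t=0\).
For that square \(l_t=0\), so \(2d_p=d_z>0\).
But \(d\) vanishes at inclusions, so we have found two free pairs.

The last claim follows from Facts~\ref{facts: essential} (c).
\end{proof}

\section{Pattern Avoidance}

Having a small resolution does not pass from a permutation to its patterns \cite[\S6]{Lar}.
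So let \(\mathcal S\) be the set of permutations \(w\) such that \(X_v\) has a small resolution for every pattern \(v\) of \(w\), including \(w\) itself.
This is the largest pattern class with small resolutions.
We show that it contains the \(45312\)-avoiding thin permutations with at most one free pair.
Permutations with two free pairs then show that \(\mathcal S\) has no finite description by patterns.

Let \(v\) be the pattern of \(w\) in a set \(A\) of positions, and define
\[
\psi(j,i)=\left(\#\set{k\in A\mid k\le j},\ \#\set{k\in A\mid w(k)\le i}\right).
\]

\begin{lemma}\label{lem: patterns}
If \(w\) is thin, then \(v\) is thin, and every free pair of \(v\) is the image under \(\psi\) of a free pair of \(w\).
\end{lemma}

\begin{proof}
The map \(\psi\) is a lattice homomorphism, so \(\psi(L(w))\) contains \(\Ess(v)\) by Facts~\ref{facts: essential} (b).
An incomparable pair in \(\psi(L(w))\) is the image of the sides of a square.
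Two such pairs from different squares are disjoint, since both elements of one lie below both elements of the other.
So \(v\) is thin.
Finally, \((j,i)\) is an inclusion exactly when no \(k\le j\) has \(w(k)>i\), or no \(k>j\) has \(w(k)\le i\).
Hence \(\psi\) takes inclusions to inclusions.
\end{proof}

\begin{example}\label{ex: family}
Let \(m\ge1\) and \(n=4m+4\).
In cycle notation, let \(w^{(m)}\) be the conjugate of
\[
(3,\,4)\,(n-3,\,n-2)\prod_{k=1}^m(4k-3,\,4k+4)(4k-2,\,4k+3)
\]
by \((2,\,3)(n-2,\,n-1)\).
Thus \(|w^{(m)}(k)-k|\le7\) for all \(k\), and
\[
w^{(1)}=\text{( 8 4 6 2 7 3 5 1 )},\qquad w^{(2)}=\text{( 8 4 7 2 12 10 3 1 11 6 9 5 )}.
\]
We claim that \(X_{w^{(m)}}\) has no small resolution.

The ascents of this involution are \(j_0=2\), \(j_k=4k\) for \(1\le k\le m\), and \(j_{m+1}=n-2\).
Its essential set consists of \((j_k,j_k)\) for \(1\le k\le m\), and of \((j_k,j_{k+1})\) and \((j_{k+1},j_k)\) for \(0\le k\le m\).
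So \(L\) is a stack of \(m+1\) squares with a link at each end, and \(r_{(j,i)}=(i+j)/2-2\) on the squares.
Hence \(w^{(m)}\) is thin, it avoids \(45312\) by Facts~\ref{facts: essential} (d), and only the first and last squares give free pairs.
Also \(a(\epsilon_x)\) and \(b(\epsilon_x)\) both equal \((j_{k+1}-j_k)/2\) at the sides, and both vanish at the nodes of the squares.
So \(\theta=0\), and \(Y_w\) parametrizes the configurations \eqref{eq: subspaces} with \(\rho=r\).

Let \(d\) be \(2\) at each \((4k,4k)\) with \(1\le k\le m\), be \(1\) on the two free pairs, and be \(0\) elsewhere.
Then \(O_d\) consists of the flags with \(V_{4k}=E_{4k}\) for all \(k\), with \(V_2\cap E_2=0\), and with \(V_{n-2}\cap E_{n-2}=E_{n-4}\).
Its codimension is \(4+4+8(m-1)=8m\), by \eqref{eq: codim} and \eqref{eq: squares}.
A point in the fiber over such a flag is given by
\begin{itemize}
\item a line in \(V_2\) and a line in \(E_2\), whose sum is \(U_{(4,4)}\),
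\item a plane in \(E_{4k}/E_{4k-4}\) for each \(2\le k\le m\), and
\item two hyperplanes of \(E_{4m}\) containing \(U_{(4m,4m)}\).
\end{itemize}
The fiber has dimension \(4m\), so \(\pi\) is not small.
Theorem~\ref{thm: main} gives the claim.

In particular, Theorem~\ref{thm: thin} does not extend to two free pairs.
For \(m=1\) the singularity along \(O_d\) is that of Kashiwara-Saito \cite{KS}.
\end{example}

\begin{theorem}\label{thm: patterns}
\
\begin{enumerate}[(i)]
\item \(w\in\mathcal S\) if and only if \(w\) avoids \(45312\) and \eqref{eq: criterion} holds for every pattern of \(w\).
\item \(\mathcal S\) contains every thin permutation which avoids \(45312\) and has at most one free pair.
\item For every \(k\) there is a permutation outside \(\mathcal S\) whose patterns of size at most \(k\) all lie in \(\mathcal S\). Hence \(\mathcal S\) is not defined by avoiding finitely many patterns.
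\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Theorem~\ref{thm: main}, recalling that \(X_{45312}\) has no small resolution.

(ii) Combine Lemma~\ref{lem: patterns} with Theorem~\ref{thm: thin}.

(iii) Take \(w^{(m)}\) with \(m\) so large that any \(k\) positions miss \(14\) consecutive positions.
Let \(v\) be a pattern of size at most \(k\).
The entries to the left of the gap are smaller than those to its right.
So \(X_v\cong X_{v'}\times X_{v''}\), where \(v'\) and \(v''\) are the patterns on the two sides.
The positions and values used by \(v'\) are at most \(n-4\), so its map \(\psi\) collapses the last square to a point.
Likewise the map \(\psi\) for \(v''\) collapses the first square.
By Lemma~\ref{lem: patterns} and (ii), both factors have small resolutions, and their product is a small resolution of \(X_v\).
The same applies to all patterns of \(v\), so \(v\in\mathcal S\).
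\end{proof}

\section{$A_6$ and $D_4$}\label{sec: counterexamples}

We return to an arbitrary \(G\), and give small resolutions which cannot be replaced by any of the form \eqref{eq: mu}.
The obstruction is a curve of torus fixed points.

\begin{lemma}\label{lem: obstruction}
Let \(Y\to X_w\) be a \(B\)-equivariant minimal resolution, and let \(T'\subseteq T\) be a subtorus on which no root is trivial.
If \(T'\) fixes infinitely many rigid points of \(Y\), then \(X_w\) has no small resolution of Bott-Samelson type.
\end{lemma}

\begin{proof}
Let \(Y'\) be the domain of such a resolution.
The partial products \(g_0\cdots g_i\) embed \(Y'\) equivariantly in \(G/R_1\times\cdots\times G/R_m\times G/B\).
So \(T'\) has finitely many fixed points in \(Y'\).
By Proposition~\ref{prop: minimal}, the equivariant map \(Y\dashrightarrow Y'\) is defined and injective on the rigid points, a contradiction.
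\end{proof}

\begin{theorem}\label{thm: counterexample}
Each of the following Schubert varieties has a small resolution, but has none of Bott-Samelson type.
\begin{enumerate}[(i)]
\item For \(G=GL(7,\bC)\), the variety \(X_w\) with \(w=\text{\rm( 7 3 2 4 6 5 1 )}\).
\item For \(G=SO(8,\bC)\), the preimage in \(G/B\) of the variety \(X\) of isotropic \(3\)-planes \(V\) with \(\dim(V\cap E_3)\ge2\), where \(E_3\) is the isotropic \(3\)-plane fixed by \(B\).
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
The essential set consists of \(x=(3,3)\) and \(y=(4,4)\), so \(\pi\) is small by Theorem~\ref{thm: thin}.
We have \(r_x=c_y=2\) and \(r_y=c_x=3\).
Hence \(\theta_x=-1\) and \(\theta_y=1\).

Decompose \(I(E)\) and \(M(E)\) into \(T\)-weight spaces, indexed by \(1\le k\le7\).
Along the chain \(\hat0<x<y\), the fourth weight space of \(I(E)\) is \(\bC^2\to\bC^2\to0\), and that of \(M(E)\) is \(\Delta\to\Delta\to0\), where \(\Delta\) is the diagonal line.
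For a line \(U\neq\Delta\) in \(\bC^2\), let \(N\) be obtained from \(M(E)\) by replacing this summand with
\[
\Delta\to\bC^2\to\bC^2/U.
\]
Let \(\beta\) be the inclusion on every summand, except that it is zero on \(\bC^2/U\).
Then \(\dim N=\bn\), \(\dim\ker\beta=\epsilon_y\), and \(\dim N/N^+=\epsilon_x\).
So the triple is stable, and gives a rigid point by Theorem~\ref{thm: minimal}.
This point is fixed by \(T\), because the triple is a sum of weight spaces.
It determines \(U\), as the image under \(\beta_x\) of the kernel of \(N_x\to N_y\).
Now apply Lemma~\ref{lem: obstruction} with \(T'=T\).
\end{proof}

\begin{proof}[Proof of (ii)]
The pairs consisting of \(V\in X\) and a plane in \(V\cap E_3\) form a bundle of smooth quadric surfaces over \(\bP^2\).
It maps onto \(X\), isomorphically away from the point \(E_3\).
So \(X\) is a Schubert variety of dimension \(4\), smooth away from \(E_3\).
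Let \(Y\) be the closure of the graph of the \(B\)-equivariant map
\[
X\smallsetminus\set{E_3}\to\bP(\bC^8/E_3),\qquad V\mapsto(V+E_3)/E_3.
\]

Write \(\bC^8=E_3\oplus U\oplus E_3^*\) as a \(T\)-module, where \(U\cong E_3^\perp/E_3\).
Near \(E_3\), the points of \(X\) are the isotropic graphs of maps \(E_3\to U\oplus E_3^*\) of rank at most one.
These are the maps
\[
\xi\mapsto\lambda(\xi)\left(u-\tfrac12(u,u)\lambda\right),\qquad\lambda\in E_3^*,\ u\in U.
\]
So this chart is the cone of tensors \(\lambda\otimes u\).
The line spanned by \(u-\frac12(u,u)\lambda\) is a regular function of \((\lambda\otimes u,[u])\), and it determines \([u]\in\bP(U)\) by projection.
Hence over this chart \(Y\) is the total space of \(\mathcal O(-1)^{\oplus3}\) on \(\bP(U)\cong\bP^1\).

Thus \(Y\to X\) is a small resolution, and its only contracted curve has \(K_Y\cdot\bP(U)=1\).
Its base change to \(G/B\) is small and minimal, and every point of it is rigid.
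Let \(\pm\varepsilon_4\) be the weights of \(U\), and let \(T'=\ker\varepsilon_4\).
No root \(\pm\varepsilon_i\pm\varepsilon_j\) is trivial on \(T'\), and \(T'\) fixes \(\bP(U)\times\set{B/B}\) pointwise.
Lemma~\ref{lem: obstruction} applies.
\end{proof}

\begin{corollary}
Let \(G\) be simple and simply laced.
Every Schubert variety in \(G/B\) with a small resolution has one of Bott-Samelson type if and only if \(G\) has type \(A_k\) with \(k\le5\).
\end{corollary}

\begin{proof}
For \(k\le5\) this is the computer-assisted classification of \cite[\S6]{Lar}.
Any other \(G\) has a standard Levi subgroup of type \(A_6\) or \(D_4\), and the Schubert varieties of the Levi subgroup are Schubert varieties of \(G\).
If \eqref{eq: mu} maps onto one of them, then \(w_i\le w\) for all \(i\), so \(\mu\) is of Bott-Samelson type for the Levi subgroup.
Such maps depend only on the adjoint group, so Theorem~\ref{thm: counterexample} applies.
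\end{proof}

\end{document}
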